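\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Co}{\mathscr C}
\newcommand{\Fs}{\mathscr F}
\newcommand{\Ss}{\mathscr S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
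\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title[Sharp $\dbar$ estimates with corners]{Sharp $\dbar$ Estimates on Piecewise $C^{1,1}$ Strongly Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $\dbar$ homotopy operators on Lipschitz domains that are locally cut out by finitely many $C^{1,1}$ strictly plurisubharmonic functions. For all $s\in\R$ and $1<p<\infty$ they map $H^{s,p}$ to $H^{s+1/2,p}$, and closed forms in $\Co^s$ to $\Co^{s+1/2}$. We also prove the $L^\infty\to C^{1/2}$ estimate on finite intersections of strongly pseudoconvex domains, transversal or not, which removes the loss in a theorem of Range and Siu. This estimate fails on a strongly convex domain whose boundary is $C^{1,\alpha}$ for every $\alpha<1$. The same construction gives a smooth convex domain in $\C^3$ without sup-norm estimates.
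\end{abstract}
\maketitle

\section{Introduction}

We begin with the main result.

\begin{thm}\label{Thm:Main}
Let $n\ge2$ and let $\Omega\subset\C^n$ be a bounded piecewise $C^{1,1}$ strongly pseudoconvex domain. There are linear operators $\Hc_q:\Ss'(\Omega;\wedge^{0,q})\to\Ss'(\Omega;\wedge^{0,q-1})$, $1\le q\le n$, with the following properties for all $s\in\R$. We put $\Hc_{n+1}=0$, and $\Pc=\id-\Hc_1\dbar$ on functions.
\begin{enumerate}[(i)]
\item {\normalfont(Homotopy formula)} $f=\dbar\Hc_qf+\Hc_{q+1}\dbar f$ for every $f\in\Ss'(\Omega;\wedge^{0,q})$.
\item {\normalfont(Sobolev estimates)} $\Hc_q:H^{s,p}\to H^{s+1/2,p}$ and $\Pc:H^{s,p}\to H^{s,p}$ are bounded for $1<p<\infty$.
\item {\normalfont(H\"older estimates)} $\|\Hc_qf\|_{\Co^{s+1/2}}\lesssim\|f\|_{\Co^s}+\|\dbar f\|_{\Co^{s-1/2}}$. In particular, if $f\in\Co^s$ is $\dbar$-closed, then $u=\Hc_qf\in\Co^{s+1/2}$ solves $\dbar u=f$.
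\item If $\Omega$ has no corners, then $\Hc_q:\Co^s\to\Co^{s+1/2}$ and $\Pc:\Co^s\to\Co^s$ are bounded.
\end{enumerate}
\end{thm}

Here $\Ss'(\Omega)$ denotes the extendable distributions, $H^{s,p}$ the Bessel potential spaces and $\Co^s$ the H\"older--Zygmund spaces. The class of domains is the following.

\begin{defn}\label{Defn:Domain}
A domain $\Omega$ is \emph{piecewise $C^{1,1}$ strongly pseudoconvex} if each $\zeta\in b\Omega$ has a neighborhood $U$, strictly plurisubharmonic functions $\rho_1,\dots,\rho_m\in C^{1,1}(U)$ vanishing at $\zeta$, and a unit vector $e$, such that
\[
\Omega\cap U=\{\rho_1<0,\dots,\rho_m<0\},\qquad d\rho_j(\zeta)e<0\quad(1\le j\le m).
\]
It has \emph{no corners} if one can always take $m=1$.
\end{defn}

The condition on $e$ makes $\Omega$ a Lipschitz domain and is weaker than transversality.

Theorem~\ref{Thm:Main} extends the main theorem of Yao \cite{Yao}, who proved (i), (ii) and (iv) for $C^{1,1}$ domains that are locally strongly $\C$-linearly convexifiable. Those domains have no corners, and even in that case our class is strictly larger (Remark~\ref{Rmk:Classes}). Theorem~\ref{Thm:General} gives a Triebel--Lizorkin version that includes $p=1$.

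Since $L^\infty\subset\Co^0$, part (iii) gives the $L^\infty\to C^{1/2}$ estimate on transversal intersections of strongly pseudoconvex domains. This is stated as an open problem in \cite[Section~1.2]{Yao}. In fact no condition on the gradients is needed for it.

\begin{thm}\label{Thm:Intersection}
Let $\rho_1,\dots,\rho_m$ be $C^{1,1}$ strictly plurisubharmonic functions on an open set $V\subset\C^n$ such that $\{\max_j\rho_j\le0\}$ is compact, and let $\Omega=\{\max_j\rho_j<0\}$. For $1\le q\le n$ there is a linear operator $f\mapsto u$ on bounded $\dbar$-closed $(0,q)$-forms on $\Omega$ such that $\dbar u=f$ and
\[
\|u\|_{C^{1/2}(\Omega)}:=\sup_\Omega|u|+\sup_{z\ne z'\in\Omega}\frac{|u(z)-u(z')|}{|z-z'|^{1/2}}\le C\|f\|_{L^\infty(\Omega)}.
\]
\end{thm}

This covers every finite intersection of bounded $C^2$ strongly pseudoconvex domains. One might hope to dispense with $C^{1,1}$ regularity, or with the finiteness of $m$, at least for strongly convex domains. This is impossible.

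\begin{thm}\label{Thm:Counter}
In each case below there is a bounded $\dbar$-closed $(0,1)$-form $f$ on a bounded convex domain $\Omega\subset\C^n$ for which $\dbar u=f$ has no solution of the stated kind.
\begin{enumerate}[(i)]
\item For $n\ge3$: no solution in $C^{1/2}$, with $\Omega$ strongly convex and $b\Omega\in C^{1,\alpha}$ for all $\alpha<1$.
\item For $n\ge7$: no bounded solution, with the strongly convex domain $\Omega=\{|z|^2+|(\operatorname{Im}z_1,\dots,\operatorname{Im}z_{n-1})|<1\}$.
\item For $n\ge3$: no bounded solution, with $b\Omega\in C^\infty$.
\end{enumerate}
\end{thm}

Corners also rule out the bound for $\Pc$ in Theorem~\ref{Thm:Main}(iv), whatever operators are used (Proposition~\ref{Prop:NoProjection}).

One question is left open. We do not know whether the term $\|\dbar f\|_{\Co^{s-1/2}}$ in Theorem~\ref{Thm:Main}(iii) can be dropped when there are corners. Without it, (ii) and the Sobolev embedding give $\Hc_q:\Co^s\to\Co^{s+1/2-\eps}$. We also do not treat the $L^p$--$L^q$ estimates of \cite[Theorem~6.1]{Yao}.

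\subsection{Earlier obstructions and new ingredients}
The classical kernels are built from holomorphic support functions, which need not exist when $\rho$ is only $C^{1,1}$. We build a Berndtsson--Andersson weight \cite{BA,And} from functions with Gaussian decay instead. These come from H\"ormander's theorem and are allowed to have zeros.

The second obstruction is a logarithm. On the shell $|\zeta-z|\approx r$, the kernel is spread over the regions
\[
|\partial\rho_j(z)\cdot(\zeta-z)|\approx2^{k_j}r^2,\qquad 1\le j\le m,
\]
and each region may carry mass comparable to $r$. With several faces, summing absolute values loses a power of $\log\frac1r$. We cut out these regions by closed forms in the Koszul complex. The $j$-th cutoff is exact when $k_j\ge1$, so Stokes' theorem applies. It gains a factor that decays geometrically in the distance from $k_j$ to a set of at most $4^m$ exceptional values. The angles between the faces move these values, but the bound on their number stays the same. This is Lemma~\ref{Lem:Stokes}, the central step of the paper.

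Finally, the kernel cannot be applied directly to distributions. We apply it to Littlewood--Paley pieces given by Rychkov's cone-supported convolutions \cite{Ryc}, which commute with $\dbar$. This replaces the directional decomposition of \cite{Yao}. The passage from a parametrix to a homotopy formula is taken from \cite{Yao}.

\subsection{Historical remarks}
For smooth strongly pseudoconvex domains the $L^\infty\to C^{1/2}$ estimate goes back to Henkin and Romanov \cite{HR}. On $C^2$ domains, Gong \cite{Gong} obtained the $\frac12$ gain in $\Co^s$ for $s>1$, and Shi and Yao \cite{SY} obtained it in $H^{s,p}$ for $s>1/p$. Gong and Lanzani \cite{GL} treated $C^{1,1}$ strongly $\C$-linearly convex domains, and Yao \cite{Yao} reached all $s\in\R$.

On transversal intersections, Range and Siu \cite{RS} proved $L^\infty\to C^{1/2-\eps}$. Peters \cite{Pet89} removed transversality for two domains. Higher derivatives were estimated, with a loss, in \cite{MP,Pet91}, and $L^p$ estimates are due to Menini \cite{Men}. For subelliptic estimates in the $L^2$ theory see Michel and Shaw \cite{MS} and Straube \cite{Str}. The idea of using $\dbar f=0$ to trade a nonintegrable kernel for an integrable one appears in work on product domains \cite{FLZ,FP}.

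Sup-norm estimates fail on some smooth pseudoconvex domains, by Sibony \cite{Sib} and Berndtsson \cite{Ber}, and even on some of finite type, by Du \cite{Du}. Our reduction from a Hartogs domain to a weighted problem is the one used in those papers. Their domains are not convex. For the convex problem see \cite{FLZ}; Theorem~\ref{Thm:Counter}(iii) does not settle it in $\C^2$.

\subsection{Organization and notation}
Section~\ref{Sec:Weights} constructs the weights, and Section~\ref{Sec:Estimates} estimates the local kernels. Section~\ref{Sec:Parametrix} builds a parametrix on distributions. Theorems~\ref{Thm:Main} and~\ref{Thm:Intersection} are proved in Section~\ref{Sec:Proof}. Appendix~\ref{App:Tools} states the quoted tools, and Appendix~\ref{App:Counter} contains the counterexamples.

We write $w=\zeta-z$. Kernels are forms in $d\zeta,d\bar\zeta,d\bar z$. A covector $\ell=\sum\ell^id\zeta_i$ is also regarded as the linear function $\ell(w)=\sum\ell^iw_i$. We let $|\cdot|_r$ be the norm on forms for which the $d\zeta_i/r$, $d\bar\zeta_i/r$, $d\bar z_i/r$ are orthonormal. Integration in $\zeta$ retains the part of bidegree $(n,n)$ in $\zeta$, so $|\int\alpha|_r\lesssim r^{-2n}\int|\alpha|_r\,dV$.

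Let $\iota$ be the contraction with $\iota\,d\zeta_i=2\pi\sqrt{-1}\,w_i$. Following \cite{And}, put
\[
\nabla=\iota-\dbar_\zeta-\dbar_z,\qquad\nabla_\zeta=\iota-\dbar_\zeta .
\]
Both are antiderivations with square zero, and $\int\nabla_\zeta\alpha=0$ if $\alpha$ has compact support in $\zeta$. We write $D^N$ for real derivatives of order $N$, and $\delta_\Omega$ for the distance to $b\Omega$.

\section{Holomorphic Weights without Support Functions}\label{Sec:Weights}

In this section and the next we work in the following setting.

\begin{assu}\label{Assu:Local}
$U$ is a ball of diameter at most $1$. The functions $\rho_1,\dots,\rho_m\in C^{1,1}(\overline{3U})$ satisfy $|\rho_j|\le1$, and $\rho_j-3c_0|z|^2$ is plurisubharmonic for some $c_0>0$. We put
\[
\delta_j=-\rho_j,\qquad\delta=\min_j\delta_j,\qquad D=\{z\in U:\delta(z)>0\}.
\]
\end{assu}

First consider a single function $\rho=\rho_j$. For $a\in U$ let $\ell_a=\partial\rho(a)$, and let $\rho_a$ be the affine Taylor polynomial of $\rho$ at $a$.

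\begin{lem}\label{Lem:Gauss}
For $a\in U$ and $\mu\ge1$ there is a holomorphic function $E=E_{\mu,a}$ on $3U$ with $E(a)=1$ such that, uniformly in $\mu$, $a$ and $z\in U$,
\[
|E(z)|\lesssim e^{\mu(\rho-\rho_a)(z)-2c_0\mu|z-a|^2},\qquad
|E(z)|+\mu^{-1/2}|\partial E(z)|\lesssim e^{C\mu|z-a|^2}.
\]
\end{lem}
\begin{proof}
Put $x=\mu^{1/2}(z-a)$ and $\varphi(x)=\mu(\rho-\rho_a)(z)-3c_0|x|^2$. Then $\varphi$ is plurisubharmonic, $\varphi(0)=0$ and $|D\varphi(x)|\lesssim|x|$. Fix a cutoff $\chi(x)$ with small support, equal to $1$ near $0$. Apply \cite[Theorem~4.4.2]{Hor} with the weight $2\varphi+2n\log|x|$ to solve $\dbar v=\dbar\chi$. Then $v(0)=0$, and $E=\chi-v$ satisfies
\[
\int|E|^2e^{-2\varphi}(1+|x|)^{-2n-4}\,dV(x)\lesssim1.
\]
On a ball of radius $c/(1+|x|)$ about $x$ the function $\varphi$ varies by $O(1)$. The mean value inequality therefore gives $|E|\lesssim(1+|x|)^{2n+2}e^\varphi$ for $z\in2U$. This and Cauchy's estimates give both bounds.
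\end{proof}

\begin{prop}\label{Prop:Weight}
There are $c_1>0$ and a smooth form $g(z,\zeta)$ on $U\times\{\zeta\in U:\rho(\zeta)<0\}$ with the following properties. It is a sum of forms of bidegree $(k,k)$ in $\zeta$, it is holomorphic in $z$, $\nabla g=0$, and its scalar part is $1$ on the diagonal.

Moreover, let $0<r\le1$ and $z^*\in U$, and suppose that
\begin{equation}\label{Eqn:Range}
|z^*-\zeta|+|w|\lesssim r,\qquad r^2\lesssim|w|^2+|\rho(z)|,\qquad\rho(z)\le c_1|w|^2 .
\end{equation}
Put $\ell=\partial\rho(z^*)$, $\sigma=-\rho(\zeta)$ and $\Lambda=1+(|\rho(z)|+|\ell(w)|+r^2)/\sigma$. Then
\begin{equation}\label{Eqn:Structure}
g=A_0+\frac{A_1\wedge\ell\wedge\bar\ell}{\sigma^2}+\frac{r}{\sigma^{3/2}}\,(A_2\wedge\ell+A_3\wedge\bar\ell),
\end{equation}
where the $A_i$ are forms with $|A_i|_r\lesssim_M\Lambda^{-M}$ for every $M$.
\end{prop}
\begin{proof}
\emph{A partition of unity.} Choose $\eps_0\in(0,1)$ so small that $|E_{\mu,a}(\zeta)|\ge\frac12$ and $\mu|\rho-\rho_a|(\zeta)\le\frac18$ whenever $\zeta\in U$ and $|\zeta-a|\le\eps_0\mu^{-1/2}$. Let $\alpha=(\mu,a)$, where $\mu\in\{1,2,4,\dots\}$ and $a$ runs over a maximal $\frac12\eps_0\mu^{-1/2}$-separated subset of $U$.

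Take nonnegative cutoffs $\chi_1,\chi_2$ equal to $1$ on $[\frac12,2]$ and $[0,\frac12]$, and supported in $[\frac14,4]$ and $(-1,1)$, respectively. The functions
\[
\chi_1(-\mu\rho_a(\zeta))\,\chi_2(\mu^{1/2}|\zeta-a|/\eps_0)
\]
have bounded overlap, and their sum is at least $1$ on $\{\rho<0\}\cap U$. Dividing by the sum gives a smooth partition of unity $\vartheta_\alpha$. On $\supp\vartheta_\alpha$ we have
\begin{equation}\label{Eqn:Partition}
\mu\sigma\approx1,\qquad\dbar\vartheta_\alpha=O(\mu)\bar\ell_a+O(\mu^{1/2}).
\end{equation}

\emph{The scalar part.} Let $\Xi(\tau)=\int e^{2t\tau}\beta(t)\,dt$, where $\beta\in C_c^\infty(1-\eps_1,1+\eps_1)$ has integral $1$ and $\eps_1\le\frac12$. Integration by parts gives $|\Xi(\tau)|\lesssim_M(1+|\tau|)^{-M}e^{2\re\tau+2\eps_1|\re\tau|}$. For $\zeta$ near $\supp\vartheta_\alpha$ define
\[
G_\alpha(z,\zeta)=\frac{E_\alpha(z)}{E_\alpha(\zeta)}\,\Xi(\tau),\qquad\tau=\mu\ell_a(z-\zeta).
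\]
This function is holomorphic in both variables and equals $1$ on the diagonal. Since $2\re\tau=\mu\rho_a(z)+O(1)$, we have
\[
2\re\tau=\mu\rho(z)+O(1+\mu|w|^2),\qquad|E_\alpha(z)|e^{2\re\tau}\lesssim e^{\mu\rho(z)-c_0\mu|w|^2}.
\]
Take $c_1=c_0/8$ and $\eps_1$ small. If $\rho(z)\le c_1|w|^2$, it follows that
\begin{equation}\label{Eqn:GBound}
|G_\alpha|\lesssim_M(1+|\tau|)^{-M}\exp\big(-\tfrac12\mu|\rho(z)|-\tfrac12c_0\mu|w|^2\big).
\end{equation}

\emph{The weight.} Let $Q_\alpha=\sum_i\big(\int_0^1(\partial_{z_i}G_\alpha)(\zeta-tw,\zeta)\,dt\big)d\zeta_i$. This form is holomorphic in both variables, and $Q_\alpha(w)=1-G_\alpha$. If $\rho(z)\le c_1|w|^2$, then $\re\tau\lesssim1+\mu|w|^2$, so Lemma~\ref{Lem:Gauss} gives
\begin{equation}\label{Eqn:QBound}
Q_\alpha=e^{C\mu|w|^2}\big(O(\mu)\ell_a+O(\mu^{1/2})\big).
\end{equation}
Put $G=\sum\vartheta_\alpha G_\alpha$ and $Q=(2\pi\sqrt{-1})^{-1}\sum\vartheta_\alpha Q_\alpha$. For a large integer $N$ define
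\[
g=(1-\nabla Q)^N=\sum_{k=0}^n\binom NkG^{N-k}(\dbar Q)^k .
\]
All the assertions preceding \eqref{Eqn:Range} are now clear.

Assume \eqref{Eqn:Range}. Then $\ell_a=\ell+O(r+\sigma^{1/2})$, and \eqref{Eqn:GBound} gives $|G|\lesssim_M\Lambda^{-M}e^{-c|w|^2/\sigma}$. In $\dbar Q$ only the $\vartheta_\alpha$ are differentiated. By \eqref{Eqn:Partition} and \eqref{Eqn:QBound}, $\dbar Q$ is a sum of boundedly many terms
\[
e^{C|w|^2/\sigma}\big(O(1)\bar\ell/\sigma+\gamma\big)\wedge\big(O(1)\ell/\sigma+\gamma'\big),
\]
where the one-forms $\gamma,\gamma'$ satisfy
\[
|\gamma|_r+|\gamma'|_r\lesssim r^2/\sigma+r\sigma^{-1/2}\lesssim\Lambda^{1/2}r\sigma^{-1/2}\le\Lambda .
\]
The constants $c,C$ in the exponentials depend only on $\rho$. Choose $N$ with $(N-n)c>nC$ and expand $g$. Each of $\ell,\bar\ell$ occurs at most once in a nonzero term. A term containing exactly one of them also contains a factor $\gamma$ or $\gamma'$. This proves \eqref{Eqn:Structure}.
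\end{proof}

From now on $g_j$ denotes the weight of $\rho_j$, and $g=g_1\wedge\dots\wedge g_m$. Let
\[
b=\frac{\sum\bar w_i\,d\zeta_i}{2\pi\sqrt{-1}\,|w|^2},\qquad B=\sum_{k=1}^nb\wedge(\dbar b)^{k-1},\qquad
Kf=\int_DB\wedge g\wedge f,\qquad Pf=\int_Dg\wedge f .
\]
Call a form on $D$ \emph{admissible} if it is bounded and vanishes outside a compact subset of $U$. If $f$ is a $(0,q)$-form and $f,\dbar f$ are admissible, then
\begin{equation}\label{Eqn:Koppelman}
f=Pf+\dbar Kf+K\dbar f\quad\text{in }D.
\end{equation}
Here $Pf$ is holomorphic if $q=0$ and is zero if $q\ge1$.

For $f$ with compact support in $D$, \eqref{Eqn:Koppelman} is the weighted Koppelman formula \cite{BA,And}, which holds for any smooth $\nabla$-closed $g$ with scalar part $1$ on the diagonal. By \eqref{Eqn:Structure}, $g=O(\delta(\zeta)^M)$ for all $M$, locally uniformly in $z\in D$. The general case follows by cutting off where $\delta<\eps$ and letting $\eps\to0$.

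\section{Weighted Estimates on Local Domains}\label{Sec:Estimates}

For $\lambda\ge1$ and a fixed $c>0$, put
\[
\|f\|_{p,\lambda}=\|(1+\lambda\delta)^6f\|_{L^p(D)},\qquad D_\lambda=\{z\in D:\delta(z)\ge c/\lambda\}.
\]

\begin{prop}\label{Prop:Local}
Let $f$ be admissible. The following estimates hold uniformly in $\lambda$.
\begin{enumerate}[(i)]
\item If $1\le p<\infty$, or if $p=\infty$ and $m=1$, then
$\lambda^{1/2}\|Kf\|_{L^p(D_\lambda)}+\|Pf\|_{L^p(D_\lambda)}\lesssim\|f\|_{p,\lambda}$.
\item For every $m$, $\ \|Kf\|_{L^\infty(D)}\lesssim\lambda^{-1/2}\|f\|_{\infty,\lambda}+\lambda^{-1}\|\dbar f\|_{\infty,\lambda}$.
\item If $D\Subset U$ and $\dbar f=0$, then $\|Kf\|_{C^{1/2}(D)}\lesssim\|f\|_{L^\infty(D)}$.
\end{enumerate}
\end{prop}

Decompose $B=\sum_rB_r$ smoothly over dyadic $r\le1$, with $B_r$ supported in $r/2\le|w|\le2r$. Then $|D^kB_r|_r\lesssim r^{-k}$. Let $K=\sum K_r$ be the corresponding decomposition. Given covectors $\ell_1,\dots,\ell_m$ and $S\subset\{1,\dots,m\}$, write $\ell_S=\bigwedge_{j\in S}\ell_j$, with $\ell_\varnothing=1$.

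If $\ell_S\ne0$, we shall use the linear coordinates consisting of the $\ell_j$, $j\in S$, and the orthogonal projection onto $\bigcap_{j\in S}\ker\ell_j$. We call them \emph{$S$-coordinates}. Their real Jacobian is $|\ell_S|^2$. We also use the elementary inequality
\begin{equation}\label{Eqn:Elementary}
(1+t/\sigma)(1+\lambda\sigma)\ge1+\lambda t\qquad(t,\sigma>0).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop:Local}(i)]
Let $T_r$ be the positive operator with kernel $r^{-2n}|g|_r$, restricted to
\[
z\in D_\lambda,\qquad|w|\le2r,\qquad r^2\le C(|w|^2+\delta(z)).
\]
On $D_\lambda$ we have $|K_rf|\lesssim rT_r|f|$ and $|Pf|\lesssim\sum_{r\gtrsim\lambda^{-1/2}}T_r|f|$. It therefore suffices to prove
\begin{equation}\label{Eqn:Tr}
\|T_rf\|_{L^p}\lesssim(1+\lambda r^2)^{-3}\|f\|_{p,\lambda}.
\end{equation}

Divide $\C^n$ into cubes of side $r$. For each cube $I$ meeting $D$, fix $z^*\in I\cap D$ and put $\ell_j=\partial\rho_j(z^*)$. Let $z\in I$ and $\sigma_j=\delta_j(\zeta)$. By \eqref{Eqn:Structure} and the inequality $2ab\le a^2+b^2$,
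\begin{equation}\label{Eqn:gSize}
|g|_r\lesssim_M\prod_{j=1}^m\Lambda_j^{-M}\cdot\sum_S|\ell_S|^2\prod_{j\in S}\frac{r^2}{\sigma_j^2}.
\end{equation}
By \eqref{Eqn:Elementary}, the kernel $r^{-2n}|g|_r(1+\lambda\delta(\zeta))^{-6}$ is at most $C(1+\lambda r^2)^{-3}$ times
\[
\sum_S|\ell_S|^2\,r^{-2(n-|S|)}\1_{|w|\le2r}\prod_{j\in S}\sigma_j^{-2}\big(1+|\ell_j(w)|/\sigma_j\big)^{-3}.
\]

Fix $\zeta$ and integrate the $S$-term against $\1_I\varphi(z)$, where $\varphi\ge0$. In $S$-coordinates the term is bounded by a product of approximate identities centered at $\zeta$. The integral is thus bounded by an iterated Hardy--Littlewood maximal function of $\1_I\varphi$ at $\zeta$. This maximal operator is bounded on $L^{p'}$ for $1<p'\le\infty$, with a norm that does not depend on the linear coordinates. The integral vanishes unless $\zeta\in5I$. Summing over $I$ and using duality proves \eqref{Eqn:Tr} for $p<\infty$.

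If $m=1$, use also $\sigma_1^{-2}\Lambda_1^{-2}\le\delta(z)^{-2}\lesssim\lambda^2$. Then \eqref{Eqn:gSize} and \eqref{Eqn:Elementary} give
\[
|g|_r(1+\lambda\delta(\zeta))^{-6}\lesssim(1+\lambda r^2)^{-3}\Big(1+\frac{r^2\lambda^2|\ell_1|^2}{(1+\lambda|\ell_1(w)|)^3}\Big).
\]
The last factor has bounded mean over $|w|\le2r$. This is \eqref{Eqn:Tr} for $p=\infty$.
\end{proof}

For $p=\infty$ and $m\ge2$ we need cancellation.

\begin{lem}\label{Lem:Stokes}
Let $0<r\le1$ and $z\in U$, with $\rho_j(z)\le c_1r^2/16$ for all $j$. Let $\Psi$ be a form on $D$, supported in $r/4\le|w|\le4r$, such that $\Psi$ and $\nabla_\zeta\Psi$ are admissible. Then
\[
\Big|\int_Dg\wedge\Psi\Big|_r\lesssim\sup_D\,(1+r^2/\delta)^{-6}\big(|\Psi|_r+|\nabla_\zeta\Psi|_r\big).
\]
\end{lem}
\begin{proof}
Normalize the supremum to be $1$. The point $z$ is fixed throughout, and $\ell_j=\partial\rho_j(z)$.

\emph{Step 1: closed cutoffs.} Let $\chi\in C_c^\infty(\{|\tau|<2\})$ equal $1$ on $|\tau|\le1$. Put
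\[
\chi_{j,k}=\chi\big(\ell_j(w)/(2^kr^2)\big),\qquad b_j=\frac{\ell_j}{2\pi\sqrt{-1}\,\ell_j(w)}.
\]
Then $\nabla_\zeta b_j=1$ where $\ell_j(w)\ne0$. Define the smooth forms
\[
\theta_{j,0}=1-\nabla_\zeta\big((1-\chi_{j,0})b_j\big),\qquad
\kappa_{j,k}=(\chi_{j,k}-\chi_{j,k-1})b_j,\qquad\theta_{j,k}=\nabla_\zeta\kappa_{j,k}\quad(k\ge1).
\]
If $\ell_j=0$, these are $1,0,0$. All the $\theta_{j,k}$ are $\nabla_\zeta$-closed, and $\sum_k\theta_{j,k}=1$ is a finite sum on $|w|\le4r$. Hence
\[
\int_Dg\wedge\Psi=\sum_{\mathbf k}I_{\mathbf k},\qquad I_{\mathbf k}=\int_D\bigwedge_{j=1}^m(g_j\wedge\theta_{j,k_j})\wedge\Psi .
\]

\emph{Step 2: the size of one piece.} Fix $\mathbf k$, and put $t_j=2^{k_j}r^2$ and $L_j=\ell_j/t_j$. On the supports of $\theta_{j,k_j}$ and $\kappa_{j,k_j}$ we have $|\ell_j(w)|+r^2\approx t_j$, and
\[
\theta_{j,k_j}=O(1)+O(1)L_j\wedge\bar L_j,\qquad\kappa_{j,k_j}=O(1)L_j .
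\]
Use \eqref{Eqn:Structure} together with $1/\delta_j(\zeta)\lesssim\Lambda_j/t_j$. We obtain
\begin{align}
g_j\wedge\theta_{j,k_j}&=A_0+A_1\wedge L_j\wedge\bar L_j+2^{-k_j/2}(A_2\wedge L_j+A_3\wedge\bar L_j),\label{Eqn:gTheta}\\
g_j\wedge\kappa_{j,k_j}&=A_4\wedge L_j+2^{-k_j/2}A_5\wedge L_j\wedge\bar L_j,\label{Eqn:gKappa}
\end{align}
with new forms satisfying $|A_l|_r\lesssim(1+r^2/\delta_j)^{-6}$.

Let
\[
W_S=\Big|\bigwedge_{j\in S}L_j\Big|_r=r^{-|S|}|\ell_S|\prod_{j\in S}2^{-k_j},\qquad W=\max_SW_S .
\]
The integrand of $I_{\mathbf k}$ is supported where $|w|\le4r$ and $|\ell_j(w)|\le2t_j$ for all $j$. In $S$-coordinates this set is seen to have volume $\lesssim r^{2n}W_S^{-2}$. So its volume is $\lesssim r^{2n}W^{-2}$.

Expand the product by \eqref{Eqn:gTheta}. Consider a nonzero term whose displayed factors are $L_j$ for $j\in S$ and $\bar L_j$ for $j\in S'$. Apart from its coefficients $2^{-k_j/2}$, it contributes at most a constant times
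\begin{equation}\label{Eqn:Mass}
\frac{W_SW_{S'}}{W^2}\le\nu\Big(\frac{W_S}{W_{S'}}\Big),\qquad\nu(x):=\min(x,1/x).
\end{equation}
In particular $|I_{\mathbf k}|_r\lesssim1$.

\emph{Step 3: the gain.} For $\ell_S,\ell_{S'}\ne0$ put $c_{S,S'}=r^{|S'|-|S|}|\ell_S|/|\ell_{S'}|$, and set
\[
\Upsilon(k)=\sum_{S,S'}\nu(2^k/c_{S,S'})^{1/2}.
\]
These numbers do not depend on $\mathbf k$. We claim that
\begin{equation}\label{Eqn:Gain}
|I_{\mathbf k}|_r\lesssim\Upsilon(k_i)\qquad\text{for every }1\le i\le m.
\end{equation}
Since $c_{\varnothing,\varnothing}=1$, we have $\Upsilon(0)\ge1$. Thus Step 2 covers the case $k_i=0$.

If $k_i\ge1$, Stokes' theorem gives
\[
I_{\mathbf k}=\int_D(g_i\wedge\kappa_{i,k_i})\wedge\bigwedge_{j\ne i}(g_j\wedge\theta_{j,k_j})\wedge\nabla_\zeta\Psi .
\]
There is no boundary term, because $g=O(\delta^M)$ on $\supp\Psi$. Expand by \eqref{Eqn:gTheta} and \eqref{Eqn:gKappa}. Now every term has $i\in S$. If also $i\in S'$, the term has the coefficient $2^{-k_i/2}\le\Upsilon(k_i)$, and \eqref{Eqn:Mass} suffices.

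If $i\notin S'$, the coefficient of the term is $\Theta^{-1/2}$, where
\[
\Theta=\prod_{j\in(S\triangle S')\setminus\{i\}}2^{k_j}.
\]
On the other hand, $W_S/W_{S'}=c_{S,S'}2^{-k_i}\Theta'$ with $\Theta^{-1}\le\Theta'\le\Theta$. By \eqref{Eqn:Mass} and $\nu\le1$, the term contributes at most a constant times
\[
\Theta^{-1/2}\nu(W_S/W_{S'})^{1/2}\le\nu(2^{k_i}/c_{S,S'})^{1/2}\le\Upsilon(k_i).
\]
This proves \eqref{Eqn:Gain}.

\emph{Step 4: summation.} Taking the geometric mean of \eqref{Eqn:Gain} over $i$, we get
\[
\sum_{\mathbf k}|I_{\mathbf k}|_r\lesssim\Big(\sum_k\Upsilon(k)^{1/m}\Big)^m\le\Big(4^m\sup_{c>0}\sum_{k\in\mathbb Z}\nu(2^k/c)^{1/(2m)}\Big)^m .
\]
The right side is finite and depends only on $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Local}(ii) and (iii)]
Let $f$ be a $(0,q)$-form and take $\Psi=B_r\wedge f$. Then
\[
|\Psi|_r+|\nabla_\zeta\Psi|_r\lesssim r^q|f|+r^{q+1}|\dbar f|.
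\]
Since $K_rf$ has degree $q-1$, Lemma~\ref{Lem:Stokes} and \eqref{Eqn:Elementary} give
\[
|K_rf|\lesssim(1+\lambda r^2)^{-6}\big(r\|f\|_{\infty,\lambda}+r^2\|\dbar f\|_{\infty,\lambda}\big).
\]
Summing over $r$ proves (ii).

For (iii), let $\|f\|_{L^\infty}=1$ and separate the two occurrences of $z$ by setting
\[
\Phi_r(z,z')=\int_DB_r(z',\cdot)\wedge g(z,\cdot)\wedge f .
\]
Suppose $z$ is within distance $c_2r^2$ of $D$, with $c_2$ small, and $|z'-z|\le r/4$. Lemma~\ref{Lem:Stokes} applies to $B_r(z',\cdot)\wedge f$ and to its $z'$-derivatives. It gives $|\Phi_r|\lesssim r$ and $|D_{z'}\Phi_r|\lesssim1$.

The form $\Phi_r$ is holomorphic in $z$. By Cauchy's estimates, $K_rf(z)=\Phi_r(z,z)$ satisfies
\[
|K_rf|\lesssim r,\qquad|D_zK_rf|\lesssim r^{-1}
\]
within distance $c_2r^2/2$ of $D$. Hence $|K_rf(z)-K_rf(z')|\lesssim\min(r,|z-z'|/r)$ for all $z,z'\in D$. The sum of these bounds over $r$ is $\lesssim|z-z'|^{1/2}$.
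\end{proof}

\section{Parametrix Formulae on Distributions}\label{Sec:Parametrix}

Let $\Omega$ be as in Theorem~\ref{Thm:Main}. Let $\Ec$ be Rychkov's extension operator and $\Bc$ the Bochner--Martinelli operator (Appendix~\ref{App:Tools}). Put
\[
\Tc f=(\Bc\Ec f)|_\Omega,\qquad\Ac=\id-\dbar\Tc-\Tc\dbar .
\]
Then $\Ac$ commutes with $\dbar$, and $\Ac f=(\Bc[\dbar,\Ec]f)|_\Omega$. The commutator vanishes in $\Omega$, so $\Ac f$ has harmonic coefficients. Since $\Tc$ gains one derivative, Lemma~\ref{Lem:Harmonic} gives
\begin{equation}\label{Eqn:ABound}
\Tc:\Fs^s_{p\infty}\to\Fs^{s+1}_{p\infty},\qquad\Ac:\Fs^s_{p\infty}\to\Fs^s_{p\eps}\qquad(s\in\R,\ 1\le p\le\infty,\ \eps>0).
\end{equation}
It therefore suffices to build a parametrix on forms with harmonic coefficients.

Fix a boundary point, say $0$. After shrinking $U$ and multiplying the $\rho_j$ by constants, Assumption~\ref{Assu:Local} holds. Moreover $D=\Omega\cap U=\omega\cap U$, where $\omega$ is the region above a Lipschitz graph in the direction $e$, and $\delta\approx\delta_\omega=\delta_\Omega$ near $0$. For a narrow closed convex cone $\Gamma$ about $e$ and some $C_0\ge1$,
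\begin{equation}\label{Eqn:Cone}
\delta_\omega(x+v)\gtrsim\delta_\omega(x)+|v|\quad(x\in\omega,\ v\in\Gamma),\qquad\omega\cap(B(0,t)-\Gamma)\subset B(0,C_0t).
\end{equation}
Let $\Gamma_k=\{v\in\Gamma:v\cdot e\ge2^{-k}\}$, where the dot is the real inner product.

We recall Rychkov's construction \cite{Ryc}. There is a Schwartz function $a_0$ supported in $-\Gamma_0$, with integral $1$ and all higher moments zero. Put $a_k=2^{2nk}a_0(2^k\cdot)$, $\phi_0=a_0$ and $\psi_0=3a_0-2a_0*a_0$. For $k\ge1$ put
\[
\phi_k=a_k-a_{k-1},\qquad\psi_k=3(a_k+a_{k-1})-2(a_k*a_k+a_k*a_{k-1}+a_{k-1}*a_{k-1}).
\]
Both $\phi_k$ and $\psi_k$ are supported in $-\Gamma_k$, and all their moments vanish for $k\ge1$. The series $\sum\psi_k*\phi_k$ telescopes to the Dirac mass.

For $F\in\Ss'(\omega)$ the function $F_k=(\phi_k*F)|_\omega$ is well defined and smooth up to the boundary, and
\begin{equation}\label{Eqn:Calderon}
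F=\sum_k\psi_k*(\1_\omega F_k)\quad\text{in }\omega .
\end{equation}
By \eqref{Eqn:Cone}, the maps $F\mapsto F_k$ and $v\mapsto(\psi_k*(\1_\omega v))|_\omega$ commute with $\dbar$. The second map uses only the values of $v$ where $\delta_\omega\ge c2^{-k}$.

\begin{lem}\label{Lem:LP}
Let $s\in\R$, $1\le p\le\infty$ and $M\ge0$. Let $t_0>0$ be small.
\begin{enumerate}[(i)]
\item If $h$ is harmonic in $\Omega$, $\chi\in C_c^\infty(B(0,t_0))$ and $F=\chi h$, then
\[
\big\|\big(2^{ks}\|(1+2^k\delta_\omega)^MF_k\|_{L^p(\omega)}\big)_k\big\|_{\ell^p}\lesssim\|h\|_{\Fs^s_{p\infty}(\Omega)}.
\]
\item $\big\|\sum_k\psi_k*(\1_\omega v_k)\big\|_{\Fs^s_{pp}(\omega)}\lesssim\big\|\big(2^{ks}\|v_k\|_{L^p(\omega\cap\{\delta_\omega\ge c2^{-k}\})}\big)_k\big\|_{\ell^p}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For small $t_0$, \eqref{Eqn:Cone} gives $F_0=0$. Take a positive integer $N\ge M+s+1$. By Lemma~\ref{Lem:Harmonic}, the function $J=\delta_\omega^{N-s}|D^NF|$ satisfies $\|J\|_{L^p}\lesssim\|h\|_{\Fs^s_{p\infty}}$.

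For $k\ge1$, expand $F(x-y)$ about $x+2^{-k}e$. The Taylor polynomial is annihilated by $\phi_k$, so
\[
|F_k(x)|\lesssim\int|\phi_k(y)||y|^N\int_0^1|D^NF(x+v)|\,dt\,dy,\qquad v=(1-t)2^{-k}e-ty\in\Gamma_k .
\]
Here $\delta_\omega(x+v)\gtrsim\delta_\omega(x)+2^{-k}$. Put $J_k=(2^k\delta_\omega)^{-1}\1_{\delta_\omega\ge c2^{-k}}J$. Then
\[
2^{ks}(1+2^k\delta_\omega(x))^M|F_k(x)|\lesssim\int|\phi_k(y)|(2^k|y|)^N\int_0^1J_k(x+v)\,dt\,dy .
\]
Now use Minkowski's inequality and the pointwise bound $\sum_kJ_k\lesssim J$.

(ii) Discard the values of $v_k$ where $\delta_\omega<c2^{-k}$. If $(\varphi_l)$ is a standard Littlewood--Paley family, the moment conditions give $\|\varphi_l*\psi_k\|_{L^1}\lesssim_L2^{-L|k-l|}$ for every $L$. The estimate follows from Young's inequality.
\end{proof}

\begin{thm}\label{Thm:Parametrix}
There are operators $\Hc',\Pc',\Rc$ on forms with coefficients in $\Ss'(\Omega)$ such that
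\[
\id=\Pc'+\dbar\Hc'+\Hc'\dbar+\Rc .
\]
The operator $\Pc'$ vanishes in positive degrees. For all $s\in\R$ and $\eps>0$ the following hold.
\begin{enumerate}[(i)]
\item $\Hc',\Rc:\Fs^s_{p\infty}\to\Fs^{s+1/2}_{p\eps}$ and $\Pc':\Fs^s_{p\infty}\to\Fs^s_{p\eps}$ are bounded for $1\le p<\infty$. This also holds for $p=\infty$ if $\Omega$ has no corners.
\item $\|\Hc'f\|_{\Fs^{s+1/2}_{\infty\eps}}\lesssim\|f\|_{\Co^s}+\|\dbar f\|_{\Co^{s-1/2}}$.
\item $\dbar\Pc':\Co^s\to\Co^t$ is bounded for every $t$.
\end{enumerate}
\end{thm}
\begin{proof}
In the chart above, take $\chi'\in C_c^\infty(B(0,3C_0t_0))$ equal to $1$ on $B(0,2C_0t_0)$. If $F$ is supported in $B(0,t_0)$, then $F_k$ is supported in $B(0,C_0t_0)$ by \eqref{Eqn:Cone}. For $T$ equal to $\chi'K$, $\chi'P$, $\dbar\chi'\wedge K$ or $\dbar\chi'\wedge P$, put
\[
T^\sharp F=\sum_k\psi_k*(\1_\omega TF_k).
\]
Its restriction to $\omega$ is supported in $B(0,3C_0^2t_0)$. For small $t_0$ we may therefore regard it as a form on $\Omega$.

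Let $F=\chi h$ as in Lemma~\ref{Lem:LP}. Combine that lemma with Proposition~\ref{Prop:Local}(i), taking $\lambda=2^k$. For $p$ as in (i) we get
\begin{equation}\label{Eqn:Sharp}
\|(\chi'K)^\sharp F\|_{\Fs^{s+1/2}_{pp}}+\|(\dbar\chi'\wedge K)^\sharp F\|_{\Fs^{s+1/2}_{pp}}+\|(\chi'P)^\sharp F\|_{\Fs^s_{pp}}\lesssim\|h\|_{\Fs^s_{p\infty}}.
\end{equation}
In particular the series converge for all extendable harmonic $h$. Since $\dbar F=\chi\dbar h+\dbar\chi\wedge h$, Proposition~\ref{Prop:Local}(ii) gives in the same way
\begin{equation}\label{Eqn:SharpInfty}
\|(\chi'K)^\sharp F\|_{\Co^{s+1/2}}\lesssim\|h\|_{\Co^s}+\|\dbar h\|_{\Co^{s-1/2}}.
\end{equation}

The supports of $\dbar\chi'$ and $F_k$ are a fixed distance apart, so $|g|\lesssim_M\delta(\zeta)^M$ there. Lemma~\ref{Lem:LP}(i) then gives $\|\dbar\chi'\wedge PF_k\|_{L^\infty}\lesssim_M2^{-k(M+s)}\|h\|_{\Co^s}$ for all $M$. Hence
\begin{equation}\label{Eqn:Smoothing}
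\|\dbar(\chi'P)^\sharp F\|_{\Co^t}=\|(\dbar\chi'\wedge P)^\sharp F\|_{\Co^t}\lesssim_t\|h\|_{\Co^s}\qquad\text{for all }t.
\end{equation}
Finally, multiply \eqref{Eqn:Koppelman} for $F_k$ by $\chi'$ and use \eqref{Eqn:Calderon}. This gives
\begin{equation}\label{Eqn:LocalParametrix}
F=(\chi'P)^\sharp F+\dbar(\chi'K)^\sharp F+(\chi'K)^\sharp\dbar F-(\dbar\chi'\wedge K)^\sharp F .
\end{equation}

Choose a finite partition of unity $\chi_0+\sum_{l\ge1}\chi_l=1$ on $\overline\Omega$, where $\chi_0\in C_c^\infty(\Omega)$ and each other $\chi_l$ belongs to a chart as above. For a form $h$ with extendable harmonic coefficients, set
\begin{gather*}
H^\flat h=\sum_l(\chi_l'K_l)^\sharp(\chi_lh),\qquad P^\flat h=\sum_l(\chi_l'P_l)^\sharp(\chi_lh),\\
R^\flat h=\chi_0h+\sum_l\Big((\chi_l'K_l)^\sharp(\dbar\chi_l\wedge h)-(\dbar\chi_l'\wedge K_l)^\sharp(\chi_lh)\Big).
\end{gather*}
Here $K_l,P_l$ are the operators of the $l$-th chart. By \eqref{Eqn:LocalParametrix}, $h=P^\flat h+\dbar H^\flat h+H^\flat\dbar h+R^\flat h$. Define
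\[
\Hc'=(\id+\Ac)\Tc+\Ac H^\flat\Ac,\qquad\Pc'=\Ac P^\flat\Ac,\qquad\Rc=\Ac R^\flat\Ac .
\]
The identity in the theorem follows from
\[
\id-\Ac^2=\dbar(\id+\Ac)\Tc+(\id+\Ac)\Tc\dbar .
\]
The estimates follow from \eqref{Eqn:ABound}, \eqref{Eqn:Sharp}--\eqref{Eqn:Smoothing}, the inclusion $\Fs^s_{pp}\subset\Fs^s_{p\infty}$, and interior estimates for $\chi_0h$.
\end{proof}

\section{Proof of the Theorems}\label{Sec:Proof}

Since $H^{s,p}=\Fs^s_{p2}$ and $\Co^s=\Fs^s_{\infty\infty}$, the next statement contains Theorem~\ref{Thm:Main}.

\begin{thm}\label{Thm:General}
Let $\Omega$ be as in Theorem~\ref{Thm:Main}. There are operators $\Hc_q$ satisfying Theorem~\ref{Thm:Main}(i) such that, for all $s\in\R$ and $\eps>0$,
\[
\Hc_q:\Fs^s_{p\infty}\to\Fs^{s+1/2}_{p\eps},\qquad\Pc:\Fs^s_{p\infty}\to\Fs^s_{p\eps}\qquad(1\le p<\infty)
\]
are bounded, and $\|\Hc_qf\|_{\Fs^{s+1/2}_{\infty\eps}}\lesssim\|f\|_{\Co^s}+\|\dbar f\|_{\Co^{s-1/2}}$. If $\Omega$ has no corners, the first two bounds also hold for $p=\infty$.
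\end{thm}
\begin{proof}
The domain is locally pseudoconvex, hence pseudoconvex. Apply Proposition~\ref{Prop:Correction} to the operators of Theorem~\ref{Thm:Parametrix}. Taking $Y=\Fs^s_{p\infty}$ gives the first two bounds.

For the remaining one, take
\[
Y=\{f\in\Co^s(\Omega;\wedge^{0,q}):\dbar f\in\Co^{s-1/2}\}.
\]
The operator $\Rc$ is bounded on every $\Co^t$. Indeed, $\Co^t\subset H^{t-1/8,p}$ and $H^{t+3/8,p}\subset\Co^t$ for large $p$. In positive degrees $\Rc=\id-\dbar\Hc'-\Hc'\dbar$ commutes with $\dbar$. So $\Rc$ is bounded on $Y$, and Theorem~\ref{Thm:Parametrix}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Intersection}]
We use the bumping argument, as in \cite{Ker}. Put $\rho=\max\rho_j$ and $X=\{\rho\le0\}$. Cover $X$ by small balls $U_1,\dots,U_L$ with $\overline{6U_i}\subset V$. Take $0\le\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i>0$ on $X$, and $\chi_i'\in C_c^\infty(U_i)$ equal to $1$ near $\supp\chi_i$. For a small $\eps>0$ let
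\[
\Omega_i=\Big\{\rho<\eps\sum_{l\le i}\chi_l\Big\},\qquad\Omega_0=\Omega .
\]
After normalization, $\Omega_{i-1}\cap U_i$ is a set $D\Subset2U_i$ as in Assumption~\ref{Assu:Local}. It is defined by the functions $\rho_j-\eps\sum_{l<i}\chi_l$ and a defining function of the ball $U_i$.

Put $f_0=f$. Given a bounded closed form $f_{i-1}$ on $\Omega_{i-1}$, use \eqref{Eqn:Koppelman} and Proposition~\ref{Prop:Local}(iii) to solve $\dbar u_i=f_{i-1}$ with $u_i\in C^{1/2}(\Omega_{i-1}\cap U_i)$. The form
\[
f_i=f_{i-1}-\dbar(\chi_i'u_i)
\]
is bounded and closed, and it vanishes near $\supp\chi_i$. It therefore extends by zero to a closed form on $\Omega_i$.

The set $\Omega_L$ is a neighborhood of $X$. For a neighborhood $V'\Subset V$ of $X$ and a small $\eta>0$, the set $\Omega'=\{\rho<\eta\}\cap V'$ is a pseudoconvex neighborhood of $X$ contained in $\Omega_L$. Let $u'$ be the $L^2$-minimal solution of $\dbar u'=f_L$ on $\Omega'$. By interior elliptic regularity, $u'\in W^{1,p}_{\rm loc}(\Omega')$ for all $p<\infty$, with bounds. So $\|u'\|_{C^{1/2}(X)}\lesssim\|f\|_{L^\infty}$. The required solution is $u=u'+\sum_i\chi_i'u_i$.
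\end{proof}

\begin{rem}\label{Rmk:Classes}
The domains of \cite{Yao} satisfy Definition~\ref{Defn:Domain} with $m=1$. In suitable holomorphic coordinates such a domain is given by $\rho=\varphi(z',x_n)-y_n<0$ with $\varphi\in C^{1,1}$, and
\[
|\partial\rho(\zeta)\cdot(\zeta-z)|\ge c|\zeta-z|^2\qquad(\zeta\in b\Omega,\ z\in\Omega).
\]
Hence $\rho(\zeta+v)\gtrsim|v|^2$ for small $v\in\ker\partial\rho(\zeta)$. The derivatives of $\rho$ do not depend on $y_n$, so the Levi form on $\ker\partial\rho$ is uniformly positive almost everywhere. Thus $\rho+C\rho^2$ is strictly plurisubharmonic near the boundary.

The converse fails. For small $\eps>0$ the function
\[
\rho=\re z_2+|z|^2+2\sin(\eps\log|z_1|)\re z_1^2
\]
is $C^{1,1}$ and strictly plurisubharmonic near $0\in\C^2$. If $\{\rho<0\}$ were convexifiable at $0$, some complex curve $z_2=cz_1^2+O(z_1^3)$ would avoid it. But there are arbitrarily small radii $t$ with $|c+2\sin(\eps\log t)|\ge2$, and $\rho$ takes negative values on the curve at those radii.
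\end{rem}

\appendix
\section{Tools from Function Spaces}\label{App:Tools}

Let $\Omega$ be a bounded Lipschitz domain. The Triebel--Lizorkin spaces $\Fs^s_{pr}(\Omega)$ are defined by restriction from $\C^n$, and $\Ss'(\Omega)=\bigcup_sH^{s,2}(\Omega)$. We refer to \cite[Appendix~A]{Yao} for the definitions, the standard embeddings, and the following two facts.
\begin{itemize}
\item Rychkov's extension operator $\Ec$ \cite{Ryc} is bounded from $\Fs^s_{p\infty}(\Omega)$ to $\Fs^s_{p\infty}(\C^n)$ for all $s\in\R$ and $1\le p\le\infty$. Its values may be taken to have support in a fixed ball.
\item On compactly supported currents the Bochner--Martinelli operator satisfies $\id=\dbar\Bc+\Bc\dbar$. It locally gains one derivative in these spaces, and its kernel is harmonic off the diagonal.
\end{itemize}

\begin{lem}\label{Lem:Harmonic}
Let $s\in\R$, $1\le p\le\infty$, $\eps>0$, and let $N>\max(s,0)$ be an integer. For $h$ harmonic in $\Omega$,
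\[
\|h\|_{\Fs^s_{p\eps}(\Omega)}\lesssim\sum_{k\le N}\|\delta_\Omega^{N-s}D^kh\|_{L^p(\Omega)}\lesssim\|h\|_{\Fs^s_{p\infty}(\Omega)}.
\]
\end{lem}
\begin{proof}
The first inequality holds without harmonicity, by \cite[Proposition~5.3]{YaoConvex}. For the second, put $a=N-s>0$, and let $v\in\Fs^{-a}_{p\infty}(\C^n)$ extend a derivative of $h$ of order at most $N$. Let $\eta$ be a radial mollifier supported in the unit ball. The mean value property gives $v(x)=\eta_t*v(x)$ for $t=\delta_\Omega(x)/2$. It remains to use the standard maximal inequality
\[
\Big\|\sup_{0<t\le C}t^a|\eta_t*v|\Big\|_{L^p}\lesssim\|v\|_{\Fs^{-a}_{p\infty}}\qquad(a>0),
\]
for which see \cite{BPT}.
\end{proof}

The next result is \cite[Proposition~2.4]{Yao} for the scale $H^{k/2,2}(\Omega)$. Its cohomological hypothesis holds by H\"ormander's theorem.

\begin{prop}[Yao]\label{Prop:Correction}
Let $\Omega$ be a bounded Lipschitz pseudoconvex domain. Suppose that $\id=\Pc'+\dbar\Hc'+\Hc'\dbar+\Rc$, where $\Hc'$ lowers degree by one and $\Pc'$ acts only on functions. Assume that
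\[
\Hc',\Rc:H^{s,2}\to H^{s+1/2,2},\qquad\dbar\Pc':H^{s,2}\to H^{t,2}
\]
are bounded for all $s,t$. Then there are operators $\Hc_q$ satisfying Theorem~\ref{Thm:Main}(i) with the following property.

Let $Y,Z$ be quasi-Banach spaces of forms lying continuously between $H^{M,2}$ and $H^{-M,2}$ for some $M$, and let $\Rc$ be bounded on $Y$. If $\Hc'_q:Y\to Z$ is bounded, then so is $\Hc_q$. If $\Pc':Y\to Z$ is bounded, then so is $\Pc=\id-\Hc_1\dbar$.
\end{prop}

\section{The Counterexamples}\label{App:Counter}

Put $d=n-1\ge2$, and write points of $\C^n$ as $(z,z_n)$ with $z=x+iy\in\C^d$. The next lemma uses a sum of exponentials with frequencies on a sphere, as in the familiar examples for Bochner--Riesz multipliers. The exponentials overlap on $y=0$, but relative to the weight they separate before they are cut off.

\begin{lem}\label{Lem:Packets}
Let $A$ be large and $\sigma=A^{1/(2d+6)}$. There is $v\in C^\infty(\C^d)$, supported in $|y|\le1$, such that $|\dbar v|\lesssim\sigma e^{A|y|}$ and
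\[
\sup_{|z|<3}|v-h|e^{-A|y|}\gtrsim(A/\sigma)^{(d-1)/4}\qquad\text{for every $h$ holomorphic in }|z|<3.
\]
\end{lem}
\begin{proof}
Let $\theta$ run over a maximal $\sqrt{\sigma/A}$-separated subset of the unit sphere of $\R^d$. It has $N\approx(A/\sigma)^{(d-1)/2}$ points. Put $\xi_\theta=(A+\sigma)\theta$ and
\[
v(z)=\chi(\sigma|y|)\sum_\theta e^{i\xi_\theta\cdot z},
\]
where $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $0<|y|\le1/\sigma$,
\[
|e^{i\xi_\theta\cdot z}|e^{-A|y|}\lesssim\exp\Big(-\tfrac12A|y|\,\big|\theta+y/|y|\big|^2\Big).
\]
By the separation, the sum over $\theta$ is bounded when $|y|\approx1/\sigma$. This proves the bound on $\dbar v$. Also $|v|\lesssim Ne^{A|y|}$.

Let $M$ be the supremum in the statement. We may assume $M\le N$, so that $|h|\lesssim Ne^{A|y|}$. Fix $0\le\beta\in C_c^\infty(\{|x|<1\})$ with integral $1$, and put
\[
I_\theta(t)=\int h(x-it\theta)e^{-i\xi_\theta\cdot(x-it\theta)}\beta(x)\,dx,\qquad0\le t\le1 .
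\]
The Cauchy--Riemann equations and integration by parts give $|I_\theta^{(l)}(t)|\lesssim_lNe^{-\sigma t}$. Taylor's formula at $t=1$ then gives $|I_\theta(0)|\lesssim_LN\sigma^{-L}$ for every $L$. Thus $\int_{\R^d}h\bar v\beta=o(N)$ as $A\to\infty$.

The frequencies are $\sqrt{A\sigma}$-separated, so $\int_{\R^d}|v|^2\beta=N(1+o(1))$. Therefore
\[
N/2\le\Big|\int_{\R^d}(v-h)\bar v\beta\Big|\le M\sqrt{2N}.\qedhere
\]
\end{proof}

\begin{lem}\label{Lem:Hartogs}
Let $\phi\ge0$ be convex, and let $\Omega=\{|z_n|^2+\phi(z)<1\}$ be bounded. Let $\gamma\in\{0,\frac12\}$. Suppose that, along a sequence of triples $(k,R,A)$ with $k$ an integer, $A\to\infty$ and $A^2\le k$, we have
\begin{equation}\label{Eqn:Profile}
\tfrac k2\phi(Rz)\ge A|y|-C\quad(|y|\le1),\qquad\tfrac k2\phi(Rz)\le A|y|+C\quad(|z|\le3),
\end{equation}
and $k^\gamma RA^{(2d-3)/8}\to\infty$. Then some bounded closed $(0,1)$-form on $\Omega$ has no solution in $C^\gamma(\Omega)$, where $C^0$ means $L^\infty$.
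\end{lem}
\begin{proof}
Let $f=\dbar\big(z_n^kv(z/R)\big)$. Since $|z_n|^k\le e^{-k\phi/2}$ on $\Omega$, we have $\|f\|_{L^\infty}\lesssim\sigma/R$.

Suppose $\dbar u=f$. The $k$-th Fourier coefficient of $u$ in $\arg z_n$ has the form $z_n^k(v-h)(z/R)$ with $h$ holomorphic. It is bounded by $Ck^{-\gamma}\|u\|_{C^\gamma}$. For $|z|\le3$ we have $k\phi(Rz)^2\lesssim1$, and hence $(1-\phi(Rz))^{k/2}\gtrsim e^{-A|y|}$. Let $|z_n|$ increase to its largest value and apply Lemma~\ref{Lem:Packets}. We obtain
\[
\frac{\|u\|_{C^\gamma}}{\|f\|_{L^\infty}}\gtrsim k^\gamma R\,\sigma^{-1}(A/\sigma)^{(d-1)/4}=k^\gamma RA^{(2d-3)/8}\to\infty .
\]
The conclusion follows from the open mapping theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Counter}]
For (ii), take $\phi=|z|^2+|y|$, $R=k^{-1/2}$ and $A=\sqrt k/2$. Then \eqref{Eqn:Profile} holds, and $RA^{(2d-3)/8}\to\infty$ when $d\ge6$.

For the other two parts, fix a smooth convex function $\varpi$ with $\varpi=0$ on $(-\infty,1]$ and $\varpi(t)=t-2$ for $t\ge3$. Put
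\[
\Phi(y)=\sum_{j\ge1}\frac2{k_j}\varpi(A_j|y|/R_j).
\]
Suppose that
\begin{equation}\label{Eqn:Lacunary}
3R_j\le R_l/A_l\quad(l<j),\qquad\sum_{l>j}\frac{A_l}{k_lR_l}\le\frac1{k_jR_j}.
\end{equation}
Then $\Phi$ satisfies \eqref{Eqn:Profile} with $(k_j,R_j,A_j)$. Indeed, the $j$-th term contributes $A_j|y|+O(1)$, and all terms are nonnegative. On $|z|\le3$ the earlier terms vanish and the later ones contribute $O(1)$.

For (i), take $\phi=|z|^2+\Phi(y)$, $R_j=k_j^{-1/2}$ and $A_j=\log k_j$, with $k_j$ increasing rapidly. Then \eqref{Eqn:Lacunary} holds. The gradient of the $j$-th term has $C^\alpha$ norm $\lesssim A_j^{1+\alpha}k_j^{-(1-\alpha)/2}$, which is summable for every $\alpha<1$. Lemma~\ref{Lem:Hartogs} applies with $\gamma=\frac12$.

For (iii), take $\phi=\varpi(|z|)+\Phi(y)$ and choose the parameters inductively. First choose $R_j\le\frac13$ satisfying the first condition in \eqref{Eqn:Lacunary}. Then put $A_j=(j/R_j)^8$. Finally choose $k_j\ge A_j^2$ so large that $A_j/(k_jR_j)\le2^{-j}/(k_lR_l)$ for all $l<j$, and that the derivatives of orders $1,\dots,j$ of the $j$-th term are at most $2^{-j}$. Then $\phi$ is smooth, and Lemma~\ref{Lem:Hartogs} applies with $\gamma=0$.

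In (i) and (iii) the defining function is convex and takes negative values, so its gradient does not vanish on $b\Omega$. This gives the stated boundary regularity.
\end{proof}

\begin{prop}\label{Prop:NoProjection}
Let $\Omega=\{2|z_1|^2+|z_2|^2<3,\ |z_1|^2+2|z_2|^2<3\}\subset\C^2$ and $s>0$. There is no bounded projection of $\Co^s(\Omega)$ onto its subspace of holomorphic functions.
\end{prop}
\begin{proof}
Suppose $\Pi$ is such a projection. By averaging, we may assume that on polynomials in $z,\bar z$ it commutes with the torus action. Put $\xi=z_1^2z_2$ and $\eta=z_1z_2^2$; both have modulus at most $1$ on $\Omega$. For integers $1\le k\le\lambda/4$, equivariance gives
\[
\Pi(\xi^\lambda\bar\eta^k)=m_k\xi^\lambda\eta^{-k}
\]
for some constant $m_k$. Evaluating at $|z_1|^2=1+t$, $|z_2|^2=1-2t$ with $t=ck/\lambda$ shows that $\sup_\Omega|\xi^\lambda\eta^{-k}|\ge e^{c'k^2/\lambda}$. Hence $|m_k|\lesssim\lambda^se^{-c'k^2/\lambda}$.

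Let
\[
F=\xi^\lambda\sum_{\lambda^{2/3}\le k\le\lambda/4}\frac{\eta^k-\bar\eta^k}k .
\]
The sum is uniformly bounded for $|\eta|\le1$, and its derivatives of order $l$ are $O(\lambda^l)$. So $\|F\|_{\Co^s}\lesssim\lambda^s$. On the other hand, $\Pi F(e^{it},e^{it})$ is a trigonometric polynomial with frequencies in $[2\lambda,4\lambda]$. Its value at $t=0$ is $\sum(1-m_k)/k$, which has modulus $\gtrsim\log\lambda$. Thus $\|\Pi F\|_{\Co^s}\gtrsim\lambda^s\log\lambda$, a contradiction.
\end{proof}

\end{document}
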